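\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title[Subloose and non-subloose Legendrian lifts]{Subloose and non-subloose Legendrian lifts of monotone Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitroglou Rizell and Golovko showed that the Legendrian lifts to $S^5$ of the Clifford and Chekanov tori in $\CP^2$ are subloose, and they conjectured the same for every monotone torus. We decide the question for all of Vianna's tori. The lift of the torus associated to a Markov triple $a\le b\le c$ is subloose if and only if it admits an exact Lagrangian cap, and this happens if and only if $3ab-c\le 2$. Their theorem thus extends to two infinite families, while their conjecture fails for all the remaining tori. No orientability or grading is assumed of the cobordisms. Along the way we obtain an obstruction to exact caps for the lift of an arbitrary monotone torus, and we find a subloose Legendrian torus which has a monotone filling.
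\end{abstract}

\maketitle

\section{Introduction}

The standard contact sphere is a prequantisation bundle $\pi\colon S^5\to\CP^2$, and this lets one pass from Lagrangian surfaces to Legendrian ones. In particular, a monotone Lagrangian torus $L\subset\CP^2$ has a canonical threefold cover which lifts to an embedded Legendrian torus $\Lambda_L\subset S^5$. These tori were studied by Dimitroglou Rizell--Golovko \cite{DG}. They call a Legendrian {\bf subloose} if it is the negative end of an exact Lagrangian cobordism in the symplectisation whose positive end is loose. Their main result \cite[Theorem 1.4]{DG} is that the lifts of the Clifford and Chekanov tori are subloose, not loose, and not Legendrian isotopic to each other.

These two tori are the first members of Vianna's family \cite{V} of monotone tori $L_{a,b,c}$, indexed by the Markov triples
\[
a^2+b^2+c^2=3abc.
\]
Two predictions about general monotone tori are made in \cite[Section 9]{DG}. The first is that the augmentation variety of $\Lambda_L$ is cut out by the superpotential $W_L$. This was established, in a Morse--Bott model of the Chekanov--Eliashberg algebra, by Blakey--Chanda--Sun--Woodward \cite{B1,B2,B3}, who deduced that the lifts $\Lambda_{a,b,c}$ of Vianna's tori are pairwise non-isotopic. The second is that $\Lambda_L$ is always subloose. To our knowledge this has remained open beyond the two original examples. We show that it is false, and we determine exactly when it holds in Vianna's family.

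\begin{thm}\label{thm:main}
Let $a\le b\le c$ be a Markov triple. The Legendrian torus $\Lambda_{a,b,c}\subset S^5$ is not loose, and the following are equivalent:
\begin{enumerate}
\item it is subloose;
\item it admits an exact Lagrangian cap in the symplectisation;
\item $3ab-c\le 2$;
\item a single Legendrian ambient $1$-surgery turns it into a loose sphere.
\end{enumerate}
The cobordisms in (1) and (2) may be non-orientable and may have any Maslov class.
\end{thm}

The triples satisfying (3) are those of the form $(a,b,3ab-m)$, where $(m,a,b)$ is a Markov triple and $m\in\{1,2\}$. They make up two infinite sequences
\begin{align*}
m=1:&\quad (1,1,2),\ (1,2,5),\ (2,5,29),\ (5,13,194),\ \ldots\\
m=2:&\quad (1,1,1),\ (1,5,13),\ (5,29,433),\ (29,169,14701),\ \ldots
\end{align*}
which begin with the Chekanov and the Clifford torus, respectively. The smallest counterexample to the conjecture is $\Lambda_{1,13,34}$. In fact almost all of Vianna's tori give counterexamples. The number of Markov triples with $c\le T$ grows like $(\log T)^2$ by \cite{Z}, and only $O(\log T)$ of them lie in the two sequences.

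The negative half of the theorem comes from an obstruction that applies to every monotone torus. We regard $W_L$ as a function on $H^1(L;\C^*)\cong(\C^*)^2$.

\begin{thm}\label{thm:obs}
Let $L\subset\CP^2$ be a monotone Lagrangian torus and $C$ an exact Lagrangian cap of $\Lambda_L$. Let $I$ be the image of $H^1(C;\Q)\to H^1(\Lambda_L;\Q)=H^1(L;\Q)$.
\begin{enumerate}
\item For each nonzero $\phi\in I$, the one-parameter subgroup of $H^1(L;\C^*)$ with direction $\phi$ has a translate on which $W_L$ has no zero.
\item If $I=0$, then $W_L(z)$ and $W_L(z^{-1})$ have no common zero.
\end{enumerate}
\end{thm}

The closest earlier result is Dimitroglou Rizell's theorem \cite{D2} that an exact cap forces the Chekanov--Eliashberg algebra over $\Z_2$ to be acyclic. Untwisted counts modulo two do not separate the two cases of Theorem \ref{thm:main}; see Remark \ref{rem:odd}. We use complex local systems on the orientation cover of the cap instead. The idea of playing the classes that extend over a Lagrangian against an augmentation variety is known from obstructions to \emph{fillings} \cite{D1,TZ,B3}. Our moduli space is of the kind used for closed Lagrangians in projective space by Biran--Cornea \cite{BC}.

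For the positive half we borrow from \cite{DG} the method of working inside a circle-invariant hypersurface. The isotopies there move the whole torus into a Darboux ball. We perform the surgery first. This removes the Bohr--Sommerfeld condition, and a loose chart can then be found near a single segment in an almost toric base. The argument applies to other prequantisation spaces as well.

\begin{thm}\label{thm:quadric}
The Legendrian lift to $UT^*S^3$ of the twofold Bohr--Sommerfeld cover of the Chekanov torus in $\CP^1\times\CP^1$ is subloose.
\end{thm}

This Legendrian has a monotone filling in $\mathcal O(-1,-1)$ by \cite[Section 5.1]{DG}, where such fillings were expected to obstruct sublooseness.

\section{Background}

\subsection{Bohr--Sommerfeld covers and superpotentials}
We normalise prequantisation bundles $\pi\colon(E,\alpha)\to(M,\omega)$ so that the fibres have length $1$. The {\bf action} of a loop in $M$ is its holonomy in $\R/\Z$, with the sign for which the boundary of a surface has action equal to the area.

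Let $L\subset\CP^2$ be a monotone torus. A disc of Maslov index $2l$ has area $l/3$. The lift $\Lambda_L$ is the threefold cover of $L$ corresponding to the kernel of the action $H_1(L)\to\frac13\Z/\Z$. It is embedded and has vanishing Maslov class \cite[Theorem 1.3]{DG}.

The {\bf superpotential} $W_L=\sum_\beta n_\beta z^{\partial\beta}$ counts the pseudoholomorphic discs of Maslov index two through a generic point of $L$, with signs from the Lie group spin structure. Its exponents all have action $1/3$, so they lie in one coset of the index three subgroup $H_1(\Lambda_L)\subset H_1(L)$. Hence $\{W_L=0\}$ is the full preimage of a subset
\[
V_L\subset H^1(\Lambda_L;\C^*)
\]
under the threefold covering $H^1(L;\C^*)\to H^1(\Lambda_L;\C^*)$.

\subsection{Vianna's tori}
Let $e$ be an edge of a Newton polygon. Monomial coordinates $(x,v)$ are {\bf adapted} to $e$ if $e$ is the part of the polygon of lowest degree in $x$. The exponent of $v$ is then parallel to $e$. We use the following results of Vianna \cite{V} and Pascaleff--Tonkonog \cite{PT}; see also \cite[Section 4]{CHW}. The triple need not be ordered here.

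\begin{thm}[\cite{V,PT}]\label{thm:vianna}
Let $W$ be the superpotential of $L_{a,b,c}$ and $\Delta$ its Newton polygon.
\begin{enumerate}
\item $\Delta$ is a triangle with primitive vertices and with the origin in its interior. Its edges have lattice lengths $a,b,c$. An edge of length $l$ lies at lattice distance $l$ from the origin, and the coefficients of $W$ along it are the binomial coefficients $\binom lj$.
\item If $(x,v)$ are adapted to the edge of length $a$, then the \emph{mutation} $W(x(1+v),v)$ is the superpotential of $L_{a',b,c}$ in a suitable basis, where $a'=3bc-a$. Its part of highest degree in $x$ is the edge of length $a'$. In particular, the top vertex of $\Delta$ has degree $a'$ in $x$.
\item $L_{a,b,c}$ is the fibre over the origin of an almost toric fibration of $\CP^2$ with base diagram $\{y:\langle w,y\rangle\ge-1/3\text{ for all }w\in\Delta\}$. There is one node on each segment from the origin to a vertex. This segment lies on the eigenline of the node, and the cut runs from the node to the vertex.
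\end{enumerate}
\end{thm}

\subsection{Loose Legendrians, surgeries and caps}\label{sec:loose}
A connected Legendrian surface is {\bf loose} \cite{Mu} if it has a chart of the following form. The chart is the product of a box in standard $\R^3$ with $\{|p|,|q|<\varrho\}\subset T^*\R$, and the Legendrian is the product of a standard zigzag with $\{p=0\}$. The action of the zigzag must be sufficiently small compared to $\varrho^2$. The Lagrangian projection of the standard zigzag is a rescaled piece of the nodal cubic $t\mapsto(t^3-t,t^2)$.

Suppose that a Legendrian surface has the front $z=\pm(|\xi|^2-\epsilon)^{3/2}$ in a chart with contact form $dz-\eta\cdot d\xi$, where $\xi,\eta\in\R^2$. The {\bf ambient $1$-surgery} replaces this front by
\begin{equation}\label{eq:surgery}
z=\pm\varphi(|\xi|)^{3/2}.
\end{equation}
Here $\varphi$ is smooth, even and positive, equals $r^2-\epsilon$ for $r^2\ge2\epsilon$, and has a nondegenerate minimum at $0$ as its only critical point. There is an exact Lagrangian cobordism from the original surface to the new one \cite{D3}.

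An {\bf exact cap} is an exact Lagrangian cobordism with empty positive end. Identifying the symplectisation of $S^5$ with $\C^3\setminus\{0\}$, a cap is bounded and is a cone near the origin. We need the following special case of the h-principle of Eliashberg--Murphy. Their hypothesis of infinite Gromov width is automatic in this setting.

\begin{thm}[{\cite[Theorem 2.3]{EM}}]\label{thm:EM}
A connected, immersed exact cap in $\C^3\setminus\{0\}$ of a loose Legendrian surface, with an even number of transverse double points, is regularly homotopic with compact support to an embedded exact cap.
\end{thm}

\section{Legendrian isotopies above a hypersurface}

Let $\pi\colon E\to M$ be a prequantisation bundle over a four-manifold with an almost toric fibration; see \cite{Ev} for such fibrations. Suppose that a segment of the eigenline of a node runs from the node to an interior point of an edge of the base, and meets no other node or boundary point. Choose integral affine coordinates $(h,y)$ centred at its endpoint on the edge, so that the segment lies in $\{h=0,\ y\ge0\}$. The edge is then $\{my+jh=0\}$ for coprime integers $m\ge1$ and $j$.

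\begin{prop}\label{prop:loose}
Let $k>m$ be an integer such that $(0,1/km)$ is an interior point of the segment, and let $L$ be the fibre over this point. Assume that the canonical Bohr--Sommerfeld cover of $L$ is $k$-fold. Then a single ambient $1$-surgery turns its Legendrian lift $\Lambda$ into a loose sphere.
\end{prop}

The proof occupies the next three subsections.

\subsection{The reduced spaces}
Let $\Sigma\subset M$ be the preimage of the segment, prolonged slightly past the node. The function $h$ generates a circle action near $\Sigma$, whose orbits in $\Sigma$ are the characteristics. The reduced surface $Q=\Sigma/S^1$ has two special points.
\begin{itemize}
\item The part of $Q$ before the node is a disc with polar coordinates $y\ge0$, $\theta\in\R/\Z$, and area form $dy\wedge d\theta$. Its centre is the circle $O$ over the edge, which has stabiliser $\Z_m$.
\item Near the focus-focus point there are Darboux coordinates $(\xi,\eta)\in T^*\R^2$ in which the action is by rotations and $\Sigma=\{(ru,su):r,s\in\R,\ |u|=1\}$. Near the image $n$ of this point, $Q$ is thus the $(r,s)$-plane modulo $\pm1$, with area form $dr\wedge ds$.
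\end{itemize}
An immersed curve in $Q$ which avoids these points has an immersed Lagrangian as its preimage.

A cylinder swept out by orbits in $\Sigma$ has zero area, and the free orbits can be shrunk to the focus-focus point. Hence they have action zero. The circle action therefore lifts horizontally to $\pi^{-1}(\Sigma)$, and each loop in $Q$ avoiding the centre has a well-defined action.

The action $\kappa_0$ of $O$ satisfies $m\kappa_0=0$, since free orbits converge to its $m$-fold cover. The circle at level $y$ in $Q$ has action $y+\kappa$. Letting $y\to0$ shows that $\kappa$ is an integer multiple of $\kappa_0$, say $\kappa=i/m$. The assumption on $L$ gives $k(1/km+i/m)\in\Z$, that is,
\[
1+ki\equiv0\pmod m.
\]
Thus $i$ is prime to $m$, and $\kappa_0$ has order exactly $m$. In other words, the lifted action is free also above $O$.

Fix $y_1$ slightly larger than $1/km$, put $D=\{y\le y_1\}\subset Q$, and let $\widetilde D$ be the $m$-fold cover of $D$ branched at the centre. This is a smooth symplectic disc, namely a slice for the action on $\Sigma$. Trivialise $E$ over $\widetilde D$ by radial parallel transport. The part of $\pi^{-1}(\Sigma)/S^1$ above $D$ then becomes the contact three-manifold
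\begin{equation}\label{eq:Y}
Y=(\widetilde D\times\R/\Z,\ dz+y\,d\theta)/\Z_m,
\end{equation}
where a generator acts by a rotation of $\widetilde D$ combined with $z\mapsto z+1/m$.

\subsection{The surgery}
The closed curves $\gamma\subset Q$ that we use wind $k$ times around the centre and have the following shape. Inside $D$ they avoid the centre, $\theta$ increases weakly along them, and their lift to the $(y,\theta)$-plane is embedded. Outside $D$ they consist of at most one embedded arc, the \emph{finger}. Together with a short arc of $\partial D$, the finger bounds a thin strip which does not contain $n$ in its interior.

Let $A(\gamma)$ be the area enclosed by $\gamma$, counted with multiplicity. The action of $\gamma$ is $A(\gamma)+k\kappa$. A double point of $\gamma$ cuts out a loop in $D$. Modulo $\frac1m\Z$, the action of this loop equals the integral of $y\,d\theta$ over it, which lies strictly between $0$ and $A(\gamma)$. Consequently:
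\begin{equation}\label{eq:emb}
\text{if $A(\gamma)\le1/m$, then double points of $\gamma$ do not lift to Legendrian double points.}
\end{equation}

The torus $\Lambda$ lies over the $k$-fold circle $y=1/km$, for which $A=1/m$. Choose an embedded path from this circle to $n$ which leaves $D$ along the radius $\theta=0$ and arrives at $n$ along the positive $r$-axis. Fix a small $\theta_0>0$; in particular $k-2\theta_0>m$. Push the part $|\theta|\le\theta_0$ of \emph{one} of the $k$ strands out along the path. At the same time lower the level of the remaining circular arc, so that $A$ stays equal to $1/m$. The action remains zero, so by \eqref{eq:emb} this lifts to a Legendrian isotopy of $\Lambda$.

We arrange that the final curve looks as follows, with corners rounded. In $D$ it runs inwards along $\theta=\theta_0$ to some level $y_2>0$, follows this level until $\theta=k-\theta_0$, and runs radially outwards. The tip of its finger is the curve $s=\pm3r\sqrt{r^2-\epsilon}$.

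Over the chart at the focus-focus point we may write $\alpha=dz-\eta\cdot d\xi$, and the front of the Legendrian is then $z=\pm(|\xi|^2-\epsilon)^{3/2}$. Perform the surgery \eqref{eq:surgery}. The tip of the finger is replaced by the two arcs $s=\pm(\varphi^{3/2})'(r)$, $r\ge0$, which meet only at $n$. Integrating $s\,dr$ shows that the area between the two branches drops by $\delta=2\varphi(0)^{3/2}>0$. The result is thus a Legendrian sphere $S$ lying over a curve that starts and ends at $n$ and has
\[
A=1/m-\delta.
\]

\subsection{The loose chart}
From now on we keep the finger fixed. Every deformation of the curve inside $D$ lifts to a Legendrian regular homotopy of $S$, because $S$ is simply connected. The heights of the two poles of $S$ differ by the action of the curve, which is congruent to $A$ modulo $\frac1m\Z$. Together with \eqref{eq:emb}, this shows that $S$ remains embedded as long as the curve keeps the shape described above and $0<A<1/m$. In particular, we are free to push the curve towards the centre.

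Choose a real number $T$ with
\[
m<T<\min(2m,\,k-2\theta_0).
\]
Push the first $T$ turns of the circular arc very close to the centre, and tilt them into an outward spiral. In the disc $\{y\le y_2/2\}$ the curve now consists of an incoming radius, this small spiral, and an outgoing radius. Its lift to $\widetilde D$ makes $T/m\in(1,2)$ turns. The lift therefore has exactly one double point, where the incoming radius crosses the spiral transversely.

The height $z$ is constant along the radii and varies very little along the spiral. By \eqref{eq:Y}, the ball
\[
B=\{y\le y_2/2,\ |z|\le1/4m\}\subset\widetilde D\times\R/\Z
\]
embeds in $Y$. After a translation of $z$, it meets $S/S^1$ precisely in the Legendrian arc $K$ over the lifted curve.

Prolong the two radii to infinity. We obtain a properly immersed line in $\R^2$ with one transverse double point, whose two unbounded complementary regions have infinite area. By Moser's argument, any compact piece of a suitably rescaled nodal cubic is carried into this line by an area-preserving diffeomorphism of the plane which matches the two curves over a prescribed large disc. This map lifts to a strict contactomorphism of $\R^3$. So the prolonged arc meets some strict Darboux box in a standard zigzag. Shrinking the spiral by a factor $\tau$ amounts to the contact scaling $(w,z)\mapsto(\tau w,\tau^2z)$ of $\R^2\times\R$. For small $\tau$ the box thus lies in $B$, and the zigzag has action $O(\tau^2)$.

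The preimage of $B$ in $E$ is a hypersurface $B\times S^1$, on which $\alpha$ is pulled back from $B$. By the standard neighbourhood theorem for hypersurfaces, it has a neighbourhood contactomorphic to $B\times\{|p|<\varrho\}\subset B\times T^*S^1$. There $S$ is the product of $K$ and the zero section. The number $\varrho$ does not depend on $\tau$, so for small $\tau$ we have a loose chart. This proves Proposition \ref{prop:loose}. \qed

\subsection{Proof of Theorem \ref{thm:quadric}}
The monotone quadric, with factors of area $1$, has an almost toric fibration over the triangle with vertices $(\pm1,0)$ and $(0,1)$, obtained by smoothing $\CP(1,1,2)$. It has two nodes near the top vertex, and the vertical axis is their common eigenline. The Chekanov torus is the fibre over $(0,1/2)$; see \cite{OU} for the equivalence of its various descriptions. Apply Proposition \ref{prop:loose} to the segment from $(0,0)$ to the lower node, with $m=1$ and $k=2$. \qed

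\section{Computations with the superpotentials}

Let $W$ be the superpotential of a Vianna torus, and let $(x,v)$ be adapted to an edge $e$ of its Newton triangle. Since $W(x(1+v),v)$ is a Laurent polynomial, the coefficient of $x^{-j}$ in $W$ is divisible by $(1+v)^j$ for each $j>0$. So $W$ is a polynomial in $x$, $v^{\pm1}$ and $(1+v)/x$, and
\[
P_e(s):=\lim W(x,v)\qquad\text{as } x\to0,\quad (1+v)/x\to s,
\]
is a well-defined polynomial. Any other adapted coordinates have the form $(xv^i,v^{\pm1})$, which changes $P_e$ at most by $s\mapsto-s$. We ignore this ambiguity.

\begin{lem}\label{lem:P}
\begin{enumerate}
\item If $e'$ is the edge created by mutating $W$ along $e$, then $P_{e'}(s)=W(s,-1)$.
\item Mutation along an edge different from $e$ turns $e$ into an edge with the same length and the same polynomial.
\end{enumerate}
\end{lem}
\begin{proof}
(1): The coordinates $(x',v)=(1/x,v)$ are adapted to $e'$, and in them the mutation is $W((1+v)/x',v)$.

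(2): Let $\tilde v=x^dv^l$ have primitive exponent parallel to the other edge. Replacing $\tilde v$ by its inverse if necessary, we have $d>0$. Consecutive lattice points of an edge are both exponents of $W$. Hence the exponents of $v$ and $\tilde v$ lie in the index three subgroup $H_1(\Lambda_L)$, and so $3$ divides $d$. The mutation has the form
\[
W\big(x(1+\tilde v)^i,\ v(1+\tilde v)^j\big)=W\big(x+O(x^4),\ v+O(x^3)\big)
\]
for some integers $i,j$. This substitution changes neither the part of lowest degree in $x$ nor the limit of $(1+v)/x$.
\end{proof}

\begin{lem}\label{lem:mono}
If $e$ has length $m\ge3$, then $P_e$ has at least two nonzero terms.
\end{lem}
\begin{proof}
Mutating the largest entry of a Markov triple other than $(1,1,1)$ decreases that entry. By Lemma \ref{lem:P}(2) we may therefore assume that the triple is $(b,c,m)$ with $b\le c\le m$.

The numbers $m$ and $a:=3bc-m$ are the roots of $f(t)=t^2-3bct+b^2+c^2$. Since $m\ge3$ we have $(b,c)\ne(1,1)$, and hence $f(c)=b^2+2c^2-3bc^2<0$. Thus
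\[
a<c<m.
\]
By Lemma \ref{lem:P}(1) we have $P_e(x)=W_0(x,-1)$, where $W_0$ is the superpotential of $L_{a,b,c}$ in coordinates adapted to its edge of length $a$.

The Newton triangle of $W_0$ has its base, of length $a$, in $x$-degree $-a$, and its apex in degree $m$. Its height is $a+m=3bc$. Each of the $c$ lattice steps along the edge of length $c$ therefore has height $3b$. The first lattice point below the apex on this edge has degree $m-3b$ and coefficient $\binom c1=c$. The slice of the triangle in that degree has length
\[
a\cdot\frac{3b}{3bc}=\frac ac<1,
\]
so it contains no other lattice point. No cancellation can occur in this degree when we put $v=-1$. Hence $P_e$ contains the terms $\pm x^m$ and $\pm c\,x^{m-3b}$.
\end{proof}

For instance, an edge of length $5$ has $P_e=\pm x^5\pm2x^2$.

\begin{prop}\label{prop:zeros}
Let $W$ be the superpotential of $L_{a,b,c}$, where $a\le b\le c$. Let $v$ be a monomial with primitive exponent, and let $\tau\in\C^*$.
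\begin{enumerate}
\item If the exponent of $v$ is not parallel to an edge of $\Delta$, then $W$ has a zero on $\{v=\tau\}$.
\item If $3ab-c\ge3$, then $W$ has a zero on $\{v=\tau\}$ for every $v$ and $\tau$.
\item $W(z)$ and $W(z^{-1})$ have a common zero in $(\C^*)^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Complete $v$ to coordinates $(x,v)$. For (1) and (2) it suffices to show that $W(x,\tau)$ has at least two terms.

(1): The coefficients of the highest and the lowest power of $x$ in $W$ are monomials in $v$.

(2): By (1) we may assume that $(x,v)$ are adapted to an edge. The two extreme coefficients are then a monomial, and a monomial times a power of $1+v$. This settles the case $\tau\ne-1$. By Lemma \ref{lem:P}(1), $W(x,-1)$ is the polynomial of an edge of length $3bc-a$, $3ac-b$ or $3ab-c$. The last of these numbers is the smallest, so Lemma \ref{lem:mono} applies.

(3): We use Bernstein's theorem \cite{Be}. It says that if, in every nonzero direction, the initial forms of two Laurent polynomials have no common zero in $(\C^*)^2$, then the number of their common zeros, with multiplicity, is the mixed area of their Newton polygons. The triangles $\Delta$ and $-\Delta$ have no common outward edge normal, so in every direction one of the initial forms is a monomial. Their mixed area is positive.
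\end{proof}

\begin{rem}\label{rem:odd}
The number $W(1,1)$ is odd for every Vianna torus. Indeed, it is congruent modulo two to $P_e(1)$ for an edge $e$ of length $m=3ab-c$. If $m\le2$ then $P_e=\pm x^m$, since its exponents lie in $[0,m]$ and are congruent modulo three. Otherwise the proof of Lemma \ref{lem:mono} gives $P_e(1)\equiv W_0(1,1)$ for a smaller triple, and we conclude by induction. So the untwisted disc count over $\Z_2$ is the same for all these tori.
\end{rem}

\section{An obstruction to exact caps}

In this section $L\subset\CP^2$ is any monotone torus, $\Lambda=\Lambda_L$, and $C$ is an exact cap of $\Lambda$, which we may take to be connected.

\subsection{The analytic setting}
A radial symplectomorphism identifies a large ball containing $C$ with the affine part of $\CP^3$, equipped with a multiple of the Fubini--Study form. The cap remains conical near the origin. Let $H$ be the plane at infinity and put $X=\CP^3\setminus\{0\}$.

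Choose a compatible almost complex structure $J_0$ on $\CP^2$ for which the Maslov two discs on $L$ are regular. Together with the connection, it induces a $\C^*$-invariant cylindrical structure $J_-$ on $\C^3\setminus\{0\}$, for which the projection to $\CP^2$ is holomorphic. On $X$ we use tame structures $J$ that equal $J_-$ near $0$ and are standard near $H$. We perturb them in a spherical shell separating $C$ from $H$.

The Reeb orbits have integer lengths, and the Reeb chords of $\Lambda$ have lengths in $\frac13\Z$. Both come in Morse--Bott families. We take the following standard facts about curves with such asymptotics from the literature.
\begin{itemize}
\item[(A1)] Curves with an injective point in the shell are regular for a generic $J$, or a generic path of such structures. Their evaluation maps at marked points and punctures can be made transverse to given smooth maps.
\item[(A2)] A sequence of discs or spheres of bounded area has a subsequence which converges to a stable holomorphic building.
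\item[(A3)] Two regular curves that meet at a node or a chord, with transverse evaluation maps, can be glued, and gluing describes a full neighbourhood of the broken curve. The orientations induced by a spin structure are compatible with gluing. Changing the spin structure by a class $\sigma\in H^1(\,\cdot\,;\{\pm1\})$ multiplies the sign of a disc by the value of $\sigma$ on its closed-up boundary.
\end{itemize}
See \cite{BEHWZ,Bo} for the Morse--Bott theory and \cite{B1} for Legendrians in circle bundles. Gluing and orientations at a Morse--Bott strip-like end are treated in \cite{Sch}; for nodes and spin structures see \cite{MS,FOOO,EES}. All curves that we glue are regular, so no abstract perturbations are needed.

The correspondence in the next lemma is a special case of one in \cite{B2}. We include the proof.

\begin{lem}\label{lem:half}
Let $\gamma$ be a chord of length $1/3$ lying over a regular value of the evaluation map of the Maslov two discs on $L$. The $J_-$-holomorphic half-planes on $\R\times\Lambda$ with positive asymptotic chord $\gamma$ are regular. Modulo translation, they correspond bijectively to the Maslov two discs with a boundary marked point at $\pi(\gamma)$.

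Give $\Lambda$ the spin structure which differs from the Lie group one by $\sigma$. Count the half-planes with signs, weighted by the holonomy of $\rho\in H^1(\Lambda;\C^*)$. This count vanishes if $\sigma\rho\in V_L$.
\end{lem}
\begin{proof}
A half-plane projects to a punctured disc of area $1/3$. The puncture is removable, so we get a Maslov two disc $w$ with $w(1)=\pi(\gamma)$.

Conversely, a lift of $w$ is a nowhere vanishing holomorphic section of $w^*\mathcal O(-1)$ over $D^2\setminus\{1\}$, whose argument along the boundary is prescribed by the relevant sheet of $\Lambda$. In a holomorphic trivialisation the section is $e^g$, where $\operatorname{Im}g$ has prescribed boundary values. These have a jump at $1$, which corresponds to the chord $\gamma$ because $w$ has area $1/3$. The Dirichlet problem determines $g$ up to a real constant, that is, up to translation.

The linearised operator of the half-plane is an extension of that of $w$, with its point constraint, by the standard $\bar\partial$-operator on the trivial line bundle with real boundary values. The latter is surjective, and its kernel is spanned by the translation. This proves regularity. It also shows that, for the Lie group spin structures, the two signs agree up to an overall sign. By (A3) the weighted count is therefore a nonzero multiple of $W_L(z)$, for any $z$ lying over $\sigma\rho$.
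\end{proof}

\subsection{Discs through a point at infinity}
Let $N\to C$ be the orientation double cover. It has two ends $\Lambda_1$ and $\Lambda_2$, each identified with $\Lambda$.

Every three-manifold satisfies $w_2=w_1^2$, so the bundle $TC\oplus\det TC$ has $w_1=w_2=0$ and is trivial. Choose a trivialisation. It pulls back to a stable framing, and hence a spin structure, of $N$. The framings over $\Lambda_1$ and $\Lambda_2$ differ by a constant reflection. Thus the two induced spin structures differ from the Lie group one by \emph{the same} class $\sigma\in H^1(\Lambda;\{\pm1\})$.

\begin{prop}\label{prop:key}
Let $\rho\in H^1(N;\C^*)$ have restrictions $\rho_1,\rho_2$ to the two ends. Then $\sigma\rho_1$ and $\sigma\rho_2$ do not both lie in $V_L$.
\end{prop}
\begin{proof}
\emph{The moduli space.} Fix $q\in C$ with a lift $\tilde q\in N$, and a point $p\in H$ which is not on the line through $0$ and $q$. Fix also a generic ray in the normal line to $H$ at $p$. Let $\mathcal M$ be the space of $J$-holomorphic maps $u\colon(D^2,\partial D^2)\to(X,C)$ of Maslov index $8$ such that
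\[
u\cdot H=1,\qquad u(0)=p,\qquad u(1)=q,
\]
and such that the normal component of $u'(0)$ lies on the chosen ray. Its expected dimension is $(3+8)-6-3-1=1$.

Since the Maslov index is even, the boundary of $u$ lifts to a loop in $N$ based at $\tilde q$. We orient $\mathcal M$ using the spin structure of $N$. We give $u$ the locally constant weight equal to the holonomy of $\rho$ along this loop.

\emph{Transversality.} Consider a disc or sphere $u$ through $p$ and $q$ with $u\cdot H=1$, possibly with negative punctures. It meets $H$ once and transversely, so all points near the preimage of $p$ are injective points. Take the component, through the preimage of $p$, of the part of the curve outside a closed ball containing $C$. By unique continuation the injective points are dense in this component, and it crosses the shell. So (A1) applies to all such curves.

\emph{Limits.} Consider a building which is a limit of elements of $\mathcal M$, with $0$ and $1$ as marked points. The Liouville form has a primitive on $C$ which vanishes on the connected negative end. By Stokes' theorem, the area of a top level component is therefore its intersection number with $H$ times the area of a line. Hence the top level has exactly one nonconstant component $u_0$, and $u_0\cdot H=1$. It is not contained in $H$, since it would then have no punctures and the building could not reach $q$.

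A tree of constant top level components is attached to $u_0$ at a single node. It cannot carry both marked points, as $p\ne q$. By stability it can only be a constant disc at $q$, attached at an interior node. This leaves two cases:
\begin{itemize}
\item[(i)] $u_0$ is a punctured disc satisfying all three constraints;
\item[(ii)] $u_0$ is a punctured sphere through $p$ and $q$, with a constant disc attached at $q$.
\end{itemize}
Since the building is a degenerate disc, the lower levels cap off the punctures of $u_0$ separately, each by a topological plane or half-plane. Let the asymptotics of $u_0$ vary in their Morse--Bott families. Capping off a chord of length $l/3$ then raises the expected dimension by $2l-1$; this is the Bott degree computed in \cite[Section 4.2]{DG}. Capping off an orbit of length $l$ raises it by $6l-2$. These numbers do not depend on the capping surfaces, because the Maslov class of $\Lambda$ vanishes.

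Suppose that $u_0$ has chords of lengths $l_i/3$ and orbits of lengths $l'_j$. It then lies in a regular moduli space of dimension
\[
1-\sum_i(2l_i-1)-\sum_j(6l'_j-2)\quad\text{in case (i)},\qquad
-\sum_j(6l'_j-2)\quad\text{in case (ii)}.
\]
In case (ii) there are thus no punctures. In case (i), either $u_0\in\mathcal M$, or $u_0$ is rigid and has a single puncture, at a chord of length $1/3$. As this length is minimal, the rest of the building is then a single half-plane.

\emph{Ends of type (ii).} The signed count of spheres of degree one in $X$ through $p$ and $q$ is $1$. Indeed, join $J$ to the standard complex structure by a generic path, letting $J_0$ vary as well. By the count above, spheres with punctures have dimension at most $1-4$ in this family, so they do not occur. For the standard structure there is a unique line through $p$ and $q$. It is regular and misses the origin.

Parametrise such a sphere $w$ so that $w(0)=p$ and $w(\infty)=q$. Gluing it to the constant disc gives discs $u_\zeta(z)\approx w(z/\zeta)$ satisfying both point constraints, for small $\zeta\in\C^*$. The argument of the normal component of $u'_\zeta(0)$ has degree $-1$ on a small circle $|\zeta|=\mathrm{const}$. Cut off $\mathcal M$ along these circles. The boundary points so created have total signed count $\pm1$. Their weight is $1$, since their boundary loops are contractible.

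\emph{Ends of type (i).} Fix a rigid disc $u_0$ as above, with negative chord $\gamma$. By (A1) we may assume that Lemma \ref{lem:half} applies to $\gamma$. By (A3), each half-plane asymptotic to $\gamma$ glues to $u_0$ to give exactly one end of $\mathcal M$. Here we use again that the Maslov class of $\Lambda$ vanishes, so that all the glued discs have Maslov index $8$.

The lifted boundary of $u_0$, starting from $\tilde q$, enters one of the two ends of $N$, say $\Lambda_j$. The boundary of the half-plane is then lifted to that same end. The signed and weighted count of the ends belonging to $u_0$ is therefore a constant times the count in Lemma \ref{lem:half} for $\rho_j$.

If both $\sigma\rho_1$ and $\sigma\rho_2$ lay in $V_L$, all these contributions would vanish. The weighted boundary of a compact oriented one-manifold would then be $\pm1$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obs}}
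(1): A multiple of $\phi$ is the restriction of an integral class $\tilde\phi$ on $C$. Apply Proposition \ref{prop:key} to the pull-backs of the local systems $t^{\tilde\phi}$, $t\in\C^*$, for which $\rho_1=\rho_2$. It shows that the translate by $\sigma$ of this one-parameter subgroup of $H^1(\Lambda;\C^*)$ misses $V_L$. A component of its preimage in $H^1(L;\C^*)$ is the required translate.

(2): Let $\tilde I$ be the image of $H^1(N;\Q)$ in $H^1(\Lambda_1;\Q)\oplus H^1(\Lambda_2;\Q)$. Since $N$ is the interior of a compact oriented three-manifold bounded by two tori, Poincar\'e--Lefschetz duality gives $\dim\tilde I=2$. The deck transformation preserves $\tilde I$ and exchanges the two summands. The invariant part of $\tilde I$ is the diagonal copy of $I$, which is zero by assumption. So $\tilde I$ is the whole anti-diagonal.

It follows that $H^1(N;\Z)\otimes\C^*$ maps onto the torus of all pairs $(\rho_1,\rho_1^{-1})$. Since $\sigma^2=1$, we have $\sigma\rho_1^{-1}=(\sigma\rho_1)^{-1}$. Proposition \ref{prop:key} now gives $V_L\cap V_L^{-1}=\emptyset$, as claimed. \qed

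\section{Sublooseness and exact caps}

\subsection{Caps of subloose tori}
A cobordism to a loose Legendrian may end on a surface of any genus, so we need to check that this surface can be capped off.

\begin{lem}\label{lem:cap}
Let $\Lambda\subset S^5$ be a Legendrian torus with vanishing Maslov class.
\begin{enumerate}
\item If $\Lambda$ is subloose, then it has an exact cap.
\item If $\Lambda$ is loose, then every class in $H^1(\Lambda;\Q)$ extends over some exact cap.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Take an exact cobordism from $\Lambda$ to a loose surface $\Lambda_+$. Let $C_0$ be the compact part of its component containing $\Lambda$. If this component has no positive end, we are done. Otherwise, glue a solid torus to $C_0$ along $\Lambda$. We obtain a connected three-manifold $K$ with boundary $\Lambda_+$.

The Lagrangian embedding into $\C^3$ trivialises $TC_0\otimes\C$. Along $\Lambda$, compare this trivialisation with the complexification of a framing of the solid torus. The difference is an element of $[\Lambda,GL_3(\C)]=H^1(\Lambda;\Z)$ whose double is the Maslov class, so it vanishes. Hence the trivialisation extends over $K$. Along $\Lambda_+$ it differs from the trivialisation required of a negative end only by the sign of the normal vector, and $-1$ is homotopic to $1$ in $U(1)$.

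Gromov's h-principle for exact Lagrangian immersions \cite{Gr} now realises $K$ as an immersed exact cap of $\Lambda_+$ with transverse double points. If their number is odd, remove one by Lagrangian surgery \cite{Po}. This replaces $K$ by its connected sum with an $S^2$-bundle over $S^1$. The same h-principle restores exactness by a compactly supported regular homotopy, which preserves the parity of the number of double points. Theorem \ref{thm:EM} then gives an embedded exact cap of $\Lambda_+$. Concatenate it with $C_0$.

(2): Run the same argument with $C_0$ a trivial cylinder. Choose the meridian of the solid torus in the kernel of the given class. The class then extends over $K$, and also over the connected sum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(1)$\Rightarrow$(2) is Lemma \ref{lem:cap}(1).

(2)$\Rightarrow$(3): Suppose that $3ab-c\ge3$ and that a cap exists. Every translate of a one-dimensional subtorus has the form $\{v=\tau\}$. If $I\ne0$, then Theorem \ref{thm:obs}(1) contradicts Proposition \ref{prop:zeros}(2). If $I=0$, then Theorem \ref{thm:obs}(2) contradicts Proposition \ref{prop:zeros}(3).

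(3)$\Rightarrow$(4): Take coordinates $(x,v)$ adapted to the edge of length $c$, and let $(y,h)$ be the corresponding affine coordinates on the base diagram of Theorem \ref{thm:vianna}(3). The vertex of the base dual to this edge lies on $\{h=0,\ y>0\}$, and hence so does its node. The top vertex of $\Delta$ is $x^mv^j$ with $m=3ab-c$, so the opposite side of the base is $\{my+jh=-1/3\}$. The eigenline runs from the node through the origin and reaches this side at $y=-1/3m$. It meets no other node or cut. Since $m<3$, Proposition \ref{prop:loose} applies with $k=3$.

(4)$\Rightarrow$(1): Use the exact cobordism of the surgery from Section \ref{sec:loose}.

Finally, suppose that $\Lambda_{a,b,c}$ were loose. Choose a class $\phi\in H^1(L_{a,b,c};\Q)$ which is nonzero on all three edge directions of $\Delta$. By Lemma \ref{lem:cap}(2) it extends over an exact cap. Then Theorem \ref{thm:obs}(1) contradicts Proposition \ref{prop:zeros}(1). \qed

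\section{Further directions}

We do not know whether every monotone torus in $\CP^2$ is Hamiltonian isotopic to one of Vianna's. For any other torus, our results give only the necessary condition of Theorem \ref{thm:obs}.

The implication (2)$\Rightarrow$(1) of Theorem \ref{thm:main} passes through the arithmetic condition (3). It would be interesting to know whether every Legendrian surface in $S^5$ with an exact cap is subloose.

\end{document}
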